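# Learning to Price for Heterogeneous Buyers with Stochastic and Adversarial Arrivals

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the regret of contextual dynamic pricing depends on the number of buyer types. In each of $T$ rounds, a seller sees a $d$-dimensional context, posts a price, and learns only whether a sale occurred. Each buyer has one of $K$ *unknown* linear valuations. Lykouris et al. (2025) placed the minimax regret between $\Omega(\sqrt{KdT})$ and $\tilde O(K\sqrt{dT})$, and showed that the lower bound is tight for $d=1$. We prove that for every $d\ge2$ the upper bound is the tight one: the regret is $\Omega(K\sqrt{dT})$ once $T\ge dK^8$. This rate remains attainable, up to a logarithm, when the types arrive in an *adversarial* order and the contexts are i.i.d. For i.i.d. buyers from an *arbitrary* population, we obtain regret $\tilde O(d^{1/4}T^{3/4})$, with a matching lower bound when $d\ge\log_2T$. Finally, for pricing without contexts, we give an efficient algorithm with regret $\tilde O(\sqrt{KT})$ against $K$ unknown valuations in adversarial order. Up to logarithmic factors, this answers a question of Cesa-Bianchi, Cesari and Perchet (2019).

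## 1 Introduction

A seller who posts prices usually knows the features of her product but not the tastes of her customer. An advertising exchange sees a web page but not the advertiser's private segmentation of its visitors. A hotel sees the dates of a stay but not its purpose. In such markets several types of buyer value the same features differently, and a purchase decision does not reveal which type made it.

Most work on contextual pricing assumes a single type, possibly with additive noise. Lykouris et al. (2025) introduced a model with $K$ unknown types and left a factor of $\sqrt K$ between their regret bounds. They closed this gap only without contexts, where the cost of heterogeneity is $\sqrt K$. Even that result needs i.i.d. buyers.

Our starting point is the approach of Liu et al. (2025) to principal-agent problems with adversarial arrivals. They split the decision space into *best-response regions*, on which no type changes its behavior. They then use the fact that the payoff is *linear in the indicator of the arriving type*. As a result, the cost of exploration is governed by the number of types, however many decisions there are. Their method needs the types to be known, and in their model unknown types force linear regret.

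We show that in pricing both ideas survive when the types are unknown. Because demand is monotone, we can work with *guessed* regions: averaging demand over the lower prices of a guessed region never underestimates it, and the average is exact if the guess is right. Linearity in the type then lets us handle adversarial arrivals, and it lets us replace an arbitrary population by a small sample of types.

### 1.1 Problem Statement

A type is a vector $\theta\in[0,1]^d$ and a context is a unit vector $u\in\mathbb R^d$. The types and contexts of an instance satisfy $\langle\theta,u\rangle\in[0,1]$. The horizon $T\ge2$ is known. In round $t$ the seller observes $u_t$ and posts a price $p_t\in[0,1]$. A buyer of hidden type $\theta_t$ arrives. The seller observes $y_t=\mathbf 1\{\langle\theta_t,u_t\rangle\ge p_t\}$ and earns $p_ty_t$.

For a distribution $\mu$ over types, write $D_\mu(u,p)=\mu\{\theta:\langle\theta,u\rangle\ge p\}$. The regret is
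$$R_T=\mathbb E\sum_{t=1}^T\Big(\max_{p}\,pD_\mu(u_t,p)-p_ty_t\Big).$$

**Arrival models.** The distribution $\mu$ depends on how the buyers arrive.

*Stochastic arrivals:* the types are i.i.d. from an unknown $\mu$, and an adversary chooses each context after seeing the past. This is the model of Lykouris et al. (2025).

*Adversarial arrivals:* an arbitrary unknown sequence $\theta_1,\dots,\theta_T$ is fixed in advance, and $\mu$ is its empirical distribution. The contexts are i.i.d. from an unknown law. The benchmark then equals the expected revenue of the best fixed map from contexts to prices. For $d=1$ it is the revenue of the best fixed price.

An instance *has $K$ types* if $\mu$ is supported on at most $K$ points. These points are never given to the seller.

### 1.2 Contributions

Table 1 compares our bounds with earlier ones.

*Table 1: Regret up to logarithmic factors. New bounds carry a theorem number.*

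| Setting | Arrivals | Upper bound | Lower bound |
|---|---|---|---|
| $K$ types, $d\ge2$ | Stochastic | $K\sqrt{dT}$ (known) | $K\sqrt{dT}$ (Thm 2.1), previously $\sqrt{KdT}$ |
| $K$ types, $d\ge2$ | Adversarial | $K\sqrt{dT}$ (Thm 3.1) | $K\sqrt{dT}$ (Thm 2.1) |
| Any population | Stochastic | $d^{1/4}T^{3/4}$ (Thm 3.2) | $d^{1/4}T^{3/4}$ if $d\ge\log_2T$ (Thm 2.3) |
| $K$ types, $d=1$ | Adversarial | $\sqrt{KT}$ (Thm 4.1), previously $T^{2/3}$ | $\sqrt{KT}$ (known) |

Our first result closes the gap of Lykouris et al. (2025). A second dimension already raises the cost of heterogeneity from $\sqrt K$ to $K$.

The bound $K\sqrt{dT}$ is vacuous for $K\ge\sqrt{T/d}$. We show that the cost of heterogeneity saturates much earlier. For stochastic arrivals, $d\ge(\log_2T)^2$, and $K$ and $T/d$ above an absolute constant, our bounds identify the minimax regret as
$$\min\big\{K\sqrt{dT},\ d^{1/4}T^{3/4}\big\}$$
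up to a factor $T^{o(1)}$. This is the contextual counterpart of the known rate $\min\{\sqrt{KT},T^{2/3}\}$.

The two contextual algorithms come from minimax duality and are not computationally efficient. The first of them is given $K$. The algorithm for $d=1$ is explicit, takes $O(T)$ arithmetic operations per round, and does not need $K$.

### 1.3 Related Work

Kleinberg and Leighton (2003) showed that pricing against arbitrary valuations has regret $\tilde\Theta(T^{2/3})$. Cesa-Bianchi et al. (2019) studied $K$ unknown valuations and proved an $\Omega(\sqrt{KT})$ bound for $K\ge3$ and $T\ge K^3$. For adversarial arrivals they obtained $O(\sqrt T)$ with two valuations, one of them known, and left the general case open. Bacchiocchi et al. (2025) and Lykouris et al. (2025) attained $\tilde O(\sqrt{KT})$ for i.i.d. buyers. A separate line of contextual work adds context-independent noise to a single linear valuation (Tullii et al., 2024; Xu and Wang, 2026). In our model the whole shape of the demand curve changes with the context.

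Linearity in a hidden type was used before Liu et al. (2025), in security games (Balcan et al., 2015) and in persuasion (Bernasconi et al., 2023). The possible types are known in these reductions, so the feature vectors can be handed to a linear bandit algorithm. Ours are unknown, and we use the linear structure only inside the analysis. Our lower bounds combine the equal-revenue construction of Kleinberg and Leighton (2003) with a product of independent hidden choices, as in Liu et al. (2025). They hide these choices in the probabilities of the types, whereas we hide them in the locations.

We also borrow several tools. The information-theoretic analysis of Thompson sampling is due to Russo and Van Roy (2016), and we combine it with minimax duality as Bubeck et al. (2015) do. Gouverneur et al. (2024) chain that analysis over actions. We chain over sample sizes, using Maurey's empirical method (Pisier, 1981). From Lykouris et al. (2025) we take the random perturbation of prices, and the observation that a demand curve minus a step function is monotone on each step. Adaptive partitions for adversarial bandits appear in Podimata and Slivkins (2021), with a splitting rule different from ours.

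## 2 Lower Bounds for Contextual Pricing

All our hard instances have i.i.d. types and i.i.d. contexts. The bounds therefore also hold for adversarial arrivals: draw the sequence of types in advance, and note that passing to the empirical distribution can only increase the expected benchmark, by Jensen's inequality.

### 2.1 Lower Bound for Finitely Many Types

**Theorem 2.1.** *Let $d\ge2$, $K\ge50$ and $T\ge dK^8$. Every algorithm has $R_T=\Omega(K\sqrt{dT})$ on some instance with $K$ types.*

The next example shows what a second dimension makes possible.

**Example 2.2.** Index the contexts by $x\in\{1/n,2/n,\dots,1\}$. A heavy type has valuation $z$ in every context. Two light types, each of mass $\varepsilon$, have valuations $z\pm\eta(x-x^*)$, where $x^*$ is hidden. At price $z$ exactly one light type buys, except in context $x^*$, where both do.

Three types thus hide one profitable context for one price. We stack $n\approx K/3$ such layers at prices of equal revenue, and reuse the same types in $B\approx d/2$ blocks of coordinates. This gives $Bn^2$ context-price pairs. Testing one pair takes about $\varepsilon^{-2}$ rounds, so the seller loses $\Omega(\varepsilon)$ per round when $\varepsilon\approx n\sqrt{B/T}$.

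The seller has a possible shortcut. She can locate a light type in a single context by pricing away from $z$, and then solve for $x^*$. The condition $T\ge dK^8$ makes these probes too costly. Appendix B contains the proof.

### 2.2 Lower Bounds for Large Populations

At shorter horizons the shortcut must be removed altogether. We do so with a parity construction, in which the light types have exactly the same distribution of valuations in every context but the hidden one.

**Theorem 2.3.** *Suppose that $\kappa=\min\{K,(T/d)^{1/4}\}$ exceeds an absolute constant. For every algorithm there is an instance with $K$ types on which:*

*(a) $R_T=\Omega\big(d^{1/4}T^{3/4}/\log^{3/2}T\big)$, if $K\ge\sqrt{T/d}$ and $d\ge\log_2T$;*

*(b) $R_T\ge\kappa^{1-O(1/\log\log\kappa)}\sqrt{dT}$, if $d\ge(\log_2\kappa)^2$.*

This theorem is also proved in Appendix B.

## 3 Main Results for Contextual Pricing

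Section 3.1 reduces the problem to a Bayesian one on a price grid. Section 3.2 treats $K$ types and Section 3.3 treats arbitrary populations. We assume $d\le T$, and in Section 3.2 also $K\le T$, since otherwise the claims are trivial. Put $\Lambda=1+2\ln T$.

### 3.1 Discretization and Reduction

**Discretization.** Let $\mathcal G=\{1/T,2/T,\dots,1\}$. To *play* $p\in\mathcal G$ means to post $p-\xi$, where $\xi$ is uniform on $[0,1/T]$. In this section $p_t$ denotes the grid price played. Type $\theta$ then buys with probability
$$\phi_{\theta,u}(p)=\min\big\{1,\max\{0,\,1+T(\langle\theta,u\rangle-p)\}\big\}.$$
Extend this linearly by $\phi_{\mu,u}=\int\phi_{\theta,u}\,d\mu(\theta)$. The sale probability in round $t$ is $f_t(p_t)$, where $f_t=\phi_{\mu,u_t}$ for stochastic arrivals and $f_t=\phi_{\theta_t,u_t}$ for adversarial arrivals. In both cases $f_t$ is nonincreasing.

Playing $p$ earns at least $pf_t(p)-1/T$ in expectation. Rounding the best price down shows that
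$$\max_ppD_\mu(u,p)\le\max_{p\in\mathcal G}p\phi_{\mu,u}(p)+1/T.$$
Let $\tilde\theta$ and $\tilde u$ be obtained by rounding each coordinate toward zero to a multiple of $1/(4dT^2)$. Then
$$\|\phi_{\theta,u}-\phi_{\tilde\theta,\tilde u}\|_\infty\le 1/(2T).\tag{1}$$
A rounded type takes $\exp(O(d\log T))$ values. Our algorithms use only the history $\mathcal H_t=(\tilde u_1,p_1,y_1,\dots,\tilde u_t)$.

**Reduction to a Bayesian problem.** There are finitely many deterministic algorithms of this form. By Lemma A.4, it suffices to bound the Bayesian regret under each finitely supported prior on instances, using an algorithm that knows the prior. Fix such a prior, and write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal H_t]$.

A *target price* $p_t^*\in\mathcal G$ is a function of the instance and $u_t$, the same function for all $t$, that maximizes $p\phi_{\mu,u_t}(p)$ on $\mathcal G$ to within $4/T$. Let $\nu_t$ be the law of $p_t^*$ given $\mathcal H_t$. Thompson sampling draws $p_t\sim\nu_t$ with fresh randomness. With $\bar f_t=\mathbb E_tf_t$, it satisfies $\mathbb E_t[p_tf_t(p_t)]=\mathbb E_t[p_t^*\bar f_t(p_t^*)]$.

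Call $p$ *regular* if $\nu_t(p)\ge T^{-2}$, and put $\mathbb E_t^\circ[X]=\mathbb E_t[X\mathbf 1\{p_t^*\text{ is regular}\}]$. The target is irregular with probability at most $1/T$.

We also have $\mathbb E\sum_tp_t^*\phi_{\mu,u_t}(p_t^*)=\mathbb E\sum_tp_t^*f_t(p_t^*)$. For adversarial arrivals this holds because $\phi_{\mu,u}$ is linear in $\mu$ and the contexts are identically distributed given the instance. Collecting the errors of order $1/T$, the Bayesian regret is at most
$$7+\sum_{t=1}^T\mathbb E\,r_t,\qquad r_t=\mathbb E_t^\circ\big[p_t^*\,(f_t-\bar f_t)(p_t^*)\big].\tag{2}$$

**Information.** Let $Z$ be a finite-valued random variable that is independent of the interaction given the instance. Define
$$g_t^Z=\mathbb E[f_t\mid\mathcal H_t,Z],\qquad V_t(Z)=\mathbb E_t\|g_t^Z-\bar f_t\|_{\nu_t}^2,$$
where $\|h\|_\nu^2=\sum_p\nu(p)h(p)^2$. Given $\mathcal H_t$, the price $p_t$ is independent of $(Z,f_t)$. By Pinsker's inequality,
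$$\mathbb I(Z;p_t,y_t\mid\mathcal H_t)=\mathbb E\,\mathrm{kl}\big(g_t^Z(p_t),\bar f_t(p_t)\big)\ge2\,\mathbb EV_t(Z),$$
where $\mathbb I$ is mutual information and $\mathrm{kl}$ is the Bernoulli relative entropy. By the chain rule, the left sides sum to at most the entropy $\mathbb H(Z)$. Cauchy–Schwarz then gives
$$\sum_{t=1}^T\mathbb E\sqrt{V_t(Z)}\le\sqrt{T\,\mathbb H(Z)}.\tag{3}$$

**Left averages.** Fix a distribution $\nu$ on $\mathcal G$ and a partition of $\mathcal G$ into intervals, called *cells*. For $p\in\operatorname{supp}\nu$, let $J(p)$ be the set of prices $q\le p$ in the cell of $p$, and define
$$Ah(p)=\frac1{\nu(J(p))}\sum_{q\in J(p)}\nu(q)h(q).$$
Lemma A.1 collects the properties of this operator.

### 3.2 Algorithm for Finitely Many Types

Let $Z$ list the $K$ rounded types together with their weights under $\mu$. The weights are rounded to multiples of $T^{-2}$ that sum to one, each moving by at most $T^{-2}$. Then $\mathbb H(Z)=O(Kd\log T)$. By (1), the distribution $\tilde\mu$ described by $Z$ satisfies $\|\phi_{\tilde\mu,\tilde u}-\phi_{\mu,u}\|_\infty\le2/T$. Hence the smallest maximizer $p_t^*$ of $p\phi_{\tilde\mu,\tilde u_t}(p)$ is a target price.

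Condition on $\mathcal H_t$, drop the index $t$ from the functions, and write $g=g_t^Z$ and $V=V_t(Z)$. Since $p^*$ is determined by $(\mathcal H_t,Z)$,
$$r_t=\mathbb E_t^\circ[p^*(g-\bar f)(p^*)].$$

**Guessed best-response regions.** Some value $z$ of $Z$ has $\|g-\bar f\|_\nu^2\le V$ on the event $Z=z$. In both arrival models, $f_t$ is a convex combination of the curves of the $K$ true types. By linearity and (1), on this event $g$ is uniformly within $1/T$ of a convex combination $h$ of the $K$ curves $\phi_{\tilde\theta,\tilde u_t}$ listed in $z$.

On $\mathcal G$, each of these curves equals $1$, then takes at most one fractional value, and then equals $0$. So the fixed function $h$ is constant on each cell of a partition into at most $2K+1$ intervals. Let $A$ be the left average for this partition. The triangle inequality gives
$$\|h-\bar f\|_\nu\le\sqrt V+1/T,\qquad\big(\mathbb E_t\|g-h\|_\nu^2\big)^{1/2}\le2\sqrt V+1/T.$$

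**Regret guarantee.** For every value of $Z$, the function $g$ is nonincreasing. Thus $g\le Ag$ and $Ah=h$, which gives
$$g-\bar f\le A(g-h)+(h-\bar f).$$
By Lemma A.1(c),
$$r_t\le\sqrt{(2K+1)\Lambda}\,\big(2\sqrt V+1/T\big)+\sqrt V+1/T.$$
Summing with (2) and (3) gives regret $O(\sqrt{K\Lambda\cdot T\cdot Kd\log T})$. We have proved the following.

**Theorem 3.1.** *Under either arrival model, there is an algorithm with $R_T=O(K\sqrt{dT}\log T)$ on every instance with $K$ types.*

### 3.3 Algorithm for General Populations

Now let arrivals be stochastic and $\mu$ arbitrary. Take $p_t^*$ to be the smallest maximizer of $pf_t(p)$ on $\mathcal G$. There may be too many best-response regions, so we merge them at several scales. Coarse cells are cheap to explore. Fine cells hold little mass, so a small sample of types describes them accurately. We keep the product of the number of cells and the sample size equal across scales.

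**Samples of types.** Let $N=2^L$ be the largest power of two not exceeding $(T/d)^{1/4}$. Given the instance, draw $\vartheta_1,\vartheta_2,\dots$ i.i.d. from $\mu$, independently of the interaction. These draws appear only in the analysis. For $0\le\ell\le L$, put
$$m_\ell=N^2/2^\ell,\qquad Z_\ell=(\tilde\vartheta_1,\dots,\tilde\vartheta_{m_\ell}).$$
Then
$$2^\ell\,\mathbb H(Z_\ell)=O(N^2d\log T).\tag{4}$$

**Regions at several scales.** Condition on $\mathcal H_t$ and drop the index $t$ as before. At level $\ell$, group the prices by the value of $\min\{\lfloor2^\ell\bar f(p)\rfloor,2^\ell-1\}$. Since $\bar f$ is nonincreasing, this yields nested partitions into at most $2^\ell$ intervals. On each cell of level $\ell$, the function $\bar f$ varies by at most $2^{-\ell}$.

Let $A_\ell$ be the left average at level $\ell$. Set $A_{-1}h\equiv1$ and $C_\ell h=A_{\ell-1}h-A_\ell h$. Each $C_\ell$ is affine. By Lemma A.1(a), it maps nonincreasing $[0,1]$-valued functions to $[0,1]$-valued functions. Moreover,
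$$C_\ell\bar f\le2^{1-\ell},\tag{5}$$
because for $\ell\ge1$ both averages are taken inside one cell of level $\ell-1$. Since $f\le A_Lf$ and $A_L\bar f\le\bar f+1/N$, telescoping gives
$$f-\bar f\le\frac1N+\sum_{\ell=0}^L\big(C_\ell\bar f-C_\ell f\big)_+.\tag{6}$$

**Sparsification.** Fix $\ell$, and write $C=C_\ell$, $m=m_\ell$ and $g=g_t^{Z_\ell}$. On nonincreasing $[0,1]$-valued functions define the pseudometric
$$\rho(h,h')=\max_{p\in\operatorname{supp}\nu}\big|\sqrt{Ch(p)}-\sqrt{Ch'(p)}\big|.$$
We claim that
$$\mathbb E_t\,\rho(f,g)\le4\sqrt{\Lambda/m}.\tag{7}$$

Let $\hat f=\frac1m\sum_{i\le m}\phi_{\vartheta_i,u_t}$ and $\check f=\frac1m\sum_{i\le m}\phi_{\tilde\vartheta_i,\tilde u_t}$. Given $\mathcal H_t$, the instance and $u_t$, the operator $C$ is fixed. By linearity in the type, $C\hat f(p)$ is then an average of $m$ i.i.d. $[0,1]$-valued variables with mean $Cf(p)$. Lemma A.2 gives $\mathbb E_t\rho(f,\hat f)^2\le\Lambda/m$. By (1),
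$$\rho(\hat f,\check f)^2\le\|C\hat f-C\check f\|_\infty\le1/T\le1/m.$$
Therefore $\mathbb E_t\rho(f,\check f)^2\le4\Lambda/m$.

The function $\check f$ is determined by $(\mathcal H_t,Z_\ell)$. The map $h\mapsto\rho(h,\check f)^2$ is convex, because $x\mapsto(\sqrt x-\sqrt c)^2$ is convex. Conditional Jensen thus gives $\mathbb E_t\rho(g,\check f)^2\le4\Lambda/m$ as well. The triangle inequality proves (7).

**Regret guarantee.** For $a,b,c\ge0$ we have $(a-b)_+=a-\min\{a,b\}$, and so
$$(a-b)_+\le|a-c|+|\min\{a,c\}-\min\{a,b\}|\le|a-c|+2\sqrt a\,|\sqrt b-\sqrt c|.$$
Apply this with $a=C\bar f(p^*)$, $b=Cf(p^*)$ and $c=Cg(p^*)$. We bound $|a-c|$ by Lemma A.1(c), used for $A_\ell$ and, if $\ell\ge1$, for $A_{\ell-1}$. We bound the other term by (5) and (7). This yields
$$\mathbb E_t^\circ\big[(C_\ell\bar f-C_\ell f)_+(p^*)\big]\le2\sqrt{2^\ell\Lambda V_t(Z_\ell)}+\frac{12\sqrt\Lambda}N.$$
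By (3) and (4), the expected sum of the right side over $t$ is $O\big((N\sqrt{dT}+T/N)\log T\big)$. There are $L+1=O(\log T)$ levels in (6), and $N=\Theta((T/d)^{1/4})$. Substituting into (2) proves the next result.

**Theorem 3.2.** *Under stochastic arrivals, there is an algorithm with $R_T=O(d^{1/4}T^{3/4}\log^2T)$ for every distribution $\mu$ and every adaptive choice of contexts.*

## 4 Main Results for Non-contextual Pricing

Let $d=1$, so that each type is a valuation, and let arrivals be adversarial. Theorem 3.1 gives only $\tilde O(K\sqrt T)$. However, the best-response regions are now the same in every round, so the seller can learn them directly.

**Discretization.** Prices in $\mathcal G$ are posted without perturbation, and $f_t(p)=\mathbf 1\{\theta_t\ge p\}$. Restricting the benchmark to $\mathcal G$ costs at most $1$. Halving $\mathcal G$ repeatedly gives a binary tree of intervals, with depth $\lceil\log_2T\rceil$ and fewer than $2T$ nodes. The algorithm keeps a partition $\mathcal P_t$ of $\mathcal G$ into nodes, starting from $\mathcal P_1=\{\mathcal G\}$. Each node $I$ has counters $S_I$ and $N_I$, initially zero.

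**Algorithm.** Round $t$ has three steps.

1. Set $\eta_t=(T|\mathcal P_t|)^{-1/2}$ and $x_t(p)\propto\exp(-\eta_t\sum_{s<t}\hat\ell_s(p))$. Post $p_t\sim\nu_t$, where $\nu_t(p)=(1-1/T)x_t(p)+T^{-2}$.

2. With $J_t$ and $A_t$ defined from $\nu_t$ and $\mathcal P_t$, estimate the loss $1-pf_t(p)$ by
$$\hat\ell_t(p)=1-p+p\,\frac{(1-y_t)\mathbf 1\{p_t\in J_t(p)\}}{\nu_t(J_t(p))}.$$

3. Let $I$ be the cell of $p_t$. Add $1$ to $N_I$, and add to $S_I$ the bias estimate
$$X_t=(1-y_t)\Big(p_t-\sum_{p\in I,\,p\ge p_t}\frac{p\,\nu_t(p)}{\nu_t(J_t(p))}\Big).$$
If $S_I>\Lambda\sqrt{8N_I\ln T}$, replace $I$ by its two children.

A singleton always has $X_t=0$, so it is never split. Every price is regular, so $|X_t|\le\Lambda$ by Lemma A.1(b). Let $Q$ be the number of nodes that are ever cells.

**Number of cells.** Call a node *clean* if each type makes the same decision at all of its prices, that is, if it lies in one best-response region. At most $K$ nodes at each depth are not clean.

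Let $I\in\mathcal P_t$ be clean. If $f_t=1$ on $I$, then $X_t=0$ whenever $p_t\in I$. If $f_t=0$ on $I$, exchanging the order of summation gives
$$\sum_{q\in I}\nu_t(q)\sum_{p\in I,\,p\ge q}\frac{p\,\nu_t(p)}{\nu_t(J_t(p))}=\sum_{p\in I}p\,\nu_t(p).$$
In both cases $X_t$ has mean zero given the past and the event $p_t\in I$. The successive increments of $S_I$, padded with zeros, are therefore martingale differences bounded by $\Lambda$.

By Azuma's inequality, the test fires at a given value of $N_I$ with probability at most $T^{-4}$. So no clean node is split, except with probability $2T^{-2}$. Hence
$$\mathbb EQ\le1+2K\lceil\log_2T\rceil+4/T.\tag{8}$$

**Regret guarantee.** The definitions give
$$\mathbb E[1-p_ty_t]=\mathbb E\langle\nu_t,\hat\ell_t\rangle+\mathbb EX_t.\tag{9}$$
Each cell was within its threshold before its last update. Thus $S_I\le2\Lambda\sqrt{8N_I\ln T}$ at the end, and Cauchy–Schwarz gives
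$$\sum_tX_t=\sum_IS_I\le2\Lambda\sqrt{8TQ\ln T}.\tag{10}$$

Given the past, $\hat\ell_t(p)$ has mean $1-pA_tf_t(p)$, which lies in $[0,1-pf_t(p)]$ by Lemma A.1(a). In particular, $\mathbb E\langle\nu_t,\hat\ell_t\rangle\le\mathbb E\langle x_t,\hat\ell_t\rangle+1/T$. By convexity of the square, its second moment is at most $1/\nu_t(J_t(p))$. Since $x_t\le2\nu_t$, Lemma A.1(b) bounds the conditional mean of $\langle x_t,\hat\ell_t^2\rangle$ by $2\Lambda|\mathcal P_t|$.

The rates $\eta_t$ are nonincreasing and determined by the past. Lemma A.3 therefore shows that, for every $p\in\mathcal G$,
$$\mathbb E\sum_t\langle\nu_t,\hat\ell_t\rangle-\sum_t\big(1-pf_t(p)\big)\le1+(\ln T+\Lambda)\,\mathbb E\sqrt{TQ}.$$
Combining this with (8), (9) and (10) gives our last theorem.

**Theorem 4.1.** *Let $d=1$. On every sequence with at most $K$ distinct valuations, the algorithm above has $R_T=O(\sqrt{KT}\log^2T)$. It uses neither the valuations nor $K$.*

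## 5 Conclusion

At long horizons, $K$ unknown buyer types cost $\tilde\Theta(\sqrt{KT})$ without contexts and $\tilde\Theta(K\sqrt{dT})$ in every dimension $d\ge2$. These rates hold for both stochastic and adversarial arrivals. For stochastic arrivals, no population costs more than $\tilde O(d^{1/4}T^{3/4})$, and this is tight once $d\ge\log_2T$.

Three questions remain open. For constant $d$ and $K$ much larger than $T^{1/8}$, our upper and lower bounds do not match. We do not know whether Theorem 3.2 extends to adversarial arrivals. We also do not know whether the contextual rates can be attained in polynomial time.

## Appendix A Technical Lemmas

**Lemma A.1 (Left averages).** *Let $A$ be the left average for $\nu$ and a partition of $\mathcal G$ into at most $n$ intervals. Call $p$ regular if $\nu(p)\ge T^{-2}$.*

*(a) If $h$ is constant on cells, then $Ah=h$. If $h$ is nonincreasing and $A'$ comes from a finer partition, then $Ah\ge A'h\ge h$.*

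*(b) In each cell, $\sum_{p\text{ regular}}\nu(p)/\nu(J(p))\le\Lambda$.*

*(c) If $p^*\sim\nu$ and $h$ is a random function, arbitrarily correlated with $p^*$, then*
$$\mathbb E\big[|Ah(p^*)|\mathbf 1\{p^*\text{ is regular}\}\big]\le\sqrt{n\Lambda\,\mathbb E\|h\|_\nu^2}.$$

*Proof.* (a) The first claim is immediate. Refining the partition removes the lowest prices from $J(p)$, and there $h$ is largest. The partition into singletons gives $h$ itself.

(b) The first regular term is at most $1$. Each later term is at most $\ln\big(\nu(J(p))/\nu(J(p)\setminus\{p\})\big)$. Summed over all prices after the first regular one, these logarithms telescope to at most $\ln T^2$.

(c) Cauchy–Schwarz gives $|Ah(p)|\le\|h\|_\nu/\sqrt{\nu(J(p))}$. Apply Cauchy–Schwarz again to the expectation, and use (b) in each cell. ∎

**Lemma A.2.** *For each of at most $T$ indices $p$, let $\hat b_p$ be an average of $m$ i.i.d. $[0,1]$-valued variables with mean $b_p$. Then $\mathbb E\max_p\big(\hat b_p^{1/2}-b_p^{1/2}\big)^2\le\Lambda/m$.*

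*Proof.* Hoeffding (1963, Theorem 1) gives $\Pr(\hat b\ge q)\le e^{-m\,\mathrm{kl}(q,b)}$ for $q\ge b$, and likewise for the lower tail. Relative entropy dominates squared Hellinger distance, so $\mathrm{kl}(q,b)\ge(\sqrt q-\sqrt b)^2$. The maximum therefore exceeds $x$ with probability at most $\min\{1,2Te^{-mx}\}$. Integrating gives $(1+\ln2T)/m\le\Lambda/m$. ∎

**Lemma A.3 (Exponential weights; Bubeck and Cesa-Bianchi, 2012, proof of Theorem 3.1).** *Let $\ell_t:\mathcal G\to[0,\infty)$, let $\eta_1\ge\dots\ge\eta_T>0$, and let $x_t\propto\exp(-\eta_t\sum_{s<t}\ell_s)$. For every $p\in\mathcal G$,*
$$\sum_t\big(\langle x_t,\ell_t\rangle-\ell_t(p)\big)\le\frac{\ln|\mathcal G|}{\eta_T}+\sum_t\frac{\eta_t}2\langle x_t,\ell_t^2\rangle.$$

**Lemma A.4 (Minimax; a case of Sion, 1958).** *Let $\Pi$ be finite and let $R:\Pi\times\mathcal E\to\mathbb R$ be bounded. Suppose that for each finitely supported prior on $\mathcal E$, some distribution on $\Pi$ has $\mathbb ER\le c$. Then a single distribution on $\Pi$ has $\mathbb ER(\cdot,e)\le c$ for all $e\in\mathcal E$.*

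## Appendix B Proofs of the Lower Bounds

Section B.1 turns a gadget that hides one context into a lower bound. Sections B.2 and B.3 supply the two gadgets.

### B.1 From a Gadget to a Lower Bound

Let $\gamma,\lambda\in(0,1]$. An *$(n,b,k,\gamma,\lambda)$-gadget* consists of:

- distinct probability vectors $a_1,\dots,a_n\in\mathbb R^b$, whose Euclidean norms differ by a factor of at most $2$;
- maps $X^0,\dots,X^n$ from a $k$-point set to $[-1,1]^b$.

For $\omega$ uniform on that set, put $G_{\sigma,c}(x)=\Pr(\langle X^\sigma(\omega),a_c\rangle\ge x)$. We require a number $g_0$ such that, for all $\sigma\in\{0,\dots,n\}$ and $c\in[n]$,
$$G_{\sigma,c}(x)=g_0+\gamma\mathbf 1\{\sigma=c\}\qquad\text{for all }x\in(-\lambda,0].$$
The gadget is *silent* if, in addition, $|G_{\sigma,c}(x)-G_{0,c}(x)|\le\gamma\mathbf 1\{\sigma=c\}$ for all real $x$.

**Lemma B.1.** *Take a gadget with $n\ge16$ and $b\le d$, and let $B=\lfloor d/b\rfloor$. Suppose that*

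*(i) $T\ge3Bn^6/(\gamma^4\lambda^2)$, or*

*(ii) the gadget is silent and $T\ge3Bn^4/(\gamma\lambda)^2$.*

*Then every algorithm has $R_T\ge n\sqrt{BT}/2400$ on some instance with $n(k+1)+2$ types.*

*Proof.* Put
$$\varepsilon=\frac n{100}\sqrt{B/T},\qquad w=\varepsilon/\gamma,\qquad\eta=\frac1{10n}.$$
Either hypothesis gives $w\le\lambda/(160n)=\lambda\eta/16$.

**Contexts.** Choose $B$ disjoint blocks of $b$ coordinates. Context $(\beta,c)$ is the vector $a_c$ placed in block $\beta$. The contexts are i.i.d. uniform over these $Bn$ vectors.

To meet the norm constraint, divide each context by its Euclidean norm and multiply all types by $\min_c\|a_c\|_2\le1$. In each context this multiplies all valuations by a known factor in $[1/2,1]$. Instantaneous expected regret is nonnegative and scales by the same factor. It therefore suffices to prove $R_T\ge\varepsilon T/12$ before rescaling, with all nonnegative prices allowed.

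**Types.** Draw $\sigma_{\beta j}$ independently for $\beta\in[B]$ and $j\in[n]$. It equals $0$ with probability $1/2$, and is otherwise uniform on $[n]$. For $j\in[n+1]$, let
$$z_j=\frac12+\frac j{4n},\qquad q_j=\frac1{4z_j}\in\Big[\frac14,\frac12\Big].$$
Layer $j\in[n]$ has a heavy type $z_j\mathbf 1$ of mass $q_j-q_{j+1}-w$. This mass is nonnegative because $q_j-q_{j+1}\ge1/(16n)$. For each $\omega$, the layer also has a light type of mass $w/k$ at
$$z_j\mathbf 1+\eta\,\big(X^{\sigma_{1j}}(\omega),\dots,X^{\sigma_{Bj}}(\omega),0,\dots,0\big).$$
A top type $(z_n+\eta)\mathbf 1$ has mass $q_{n+1}+w(1-g_0)$. These masses sum to $q_1+w(1-g_0)\le3/4$. The zero type takes the rest.

**Demand and revenue.** The valuations of layer $j$ lie in the window $W_j=[z_j-\eta,z_j+\eta]$. The windows are disjoint, and outside them the demand does not depend on $\sigma$. In context $(\beta,c)$, the demand at $p\in W_j$ is
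$$q_{j+1}+w(1-g_0)+(q_j-q_{j+1}-w)\mathbf 1\{p\le z_j\}+w\,G_{\sigma_{\beta j},c}\Big(\frac{p-z_j}\eta\Big).\tag{11}$$
It lies in $[1/4,3/4]$.

On $U_j=(z_j-\lambda\eta,z_j]$ the demand equals $q_j+\varepsilon\mathbf 1\{\sigma_{\beta j}=c\}$. So the revenue on $U_j$ is at most $\frac14+\varepsilon\mathbf 1\{\sigma_{\beta j}=c\}$, and the revenue at $z_j$ is at least $\frac14+\frac\varepsilon2\mathbf 1\{\sigma_{\beta j}=c\}$.

Now take a price $p$ outside all the $U_j$ that has positive revenue. Then $0<p\le z_n+\eta$. Let $j\le n+1$ be the least index with $p\le z_j$. We have $p\le z_j-\lambda\eta$, and the demand is at most $q_j+2w$. Hence every price outside the $U_j$ has revenue at most
$$\frac14-\frac{\lambda\eta}4+2w\le\frac14-\frac\lambda{80n}.$$

Let $N_{\beta cj}$ count the rounds with context $(\beta,c)$ and price in $W_j$. Let $M_{\beta j}$ count the rounds with context in block $\beta$ and price in $W_j\setminus U_j$. Put
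$$M=\sum_{\beta,j}M_{\beta j},\qquad Y=\sum_{\beta,c,j}\mathbf 1\{\sigma_{\beta j}=c\}N_{\beta cj}.$$
For each context $(\beta,c)$, some $j$ has $\sigma_{\beta j}=c$ with probability $1-(1-\frac1{2n})^n\ge1/3$. The regret $\bar R$, averaged over $\sigma$, therefore satisfies
$$\bar R\ge\varepsilon\,(T/6-\mathbb EY)\qquad\text{and}\qquad\bar R\ge\frac\lambda{80n}\,\mathbb EM.\tag{12}$$

Set $\chi=1$ in case (i) and $\chi=0$ in case (ii). In case (i) we have $\varepsilon\le\gamma^2\lambda/(160n^2)$. If also $\mathbb EM>\gamma^2T/n$, then (12) gives $\bar R\ge\varepsilon T$ and we are done. So we may assume that $\chi\,\mathbb EM\le\gamma^2T/n$.

**Bounding $\mathbb EY$.** Fix $(\beta,c,j)$. Let $\mathbb P_0$ and $\mathbb P_c$ be the laws of the interaction given $\sigma_{\beta j}=0$ and given $\sigma_{\beta j}=c$.

With the other entries of $\sigma$ fixed, the two demands differ only in block $\beta$ and window $W_j$. On $U_j$ they differ by $\varepsilon$ in context $(\beta,c)$ and agree in all other contexts. On $W_j\setminus U_j$ they differ by at most $w$. For a silent gadget they differ only in context $(\beta,c)$, and by at most $\varepsilon$.

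On $[1/4,3/4]$ we have $\mathrm{kl}(x,y)\le6(x-y)^2$. The chain rule and convexity of relative entropy give
$$\mathrm{KL}(\mathbb P_0\|\mathbb P_c)\le6\varepsilon^2\,\mathbb E_0N_{\beta cj}+6\chi w^2\,\mathbb E_0M_{\beta j}.$$
For nonnegative variables $\mathbb E_0\le2\mathbb E$, because $\sigma_{\beta j}=0$ has probability $1/2$. In each round the context is $(\beta,c)$ with probability $1/(Bn)$, independently of the past. Applying Pinsker's inequality to the history before each round gives
$$\mathbb E_cN_{\beta cj}\le2\,\mathbb EN_{\beta cj}+\frac T{Bn}\sqrt{6\varepsilon^2\,\mathbb EN_{\beta cj}+6\chi w^2\,\mathbb EM_{\beta j}}.$$

Multiply by $1/(2n)$ and sum over the $Bn^2$ triples. Using $\sum N_{\beta cj}\le T$ and concavity of the square root,
$$\mathbb EY\le\frac Tn+\frac T2\sqrt{\frac{6\varepsilon^2T+6\chi w^2n\,\mathbb EM}{Bn^2}}\le\frac T{16}+\frac{\sqrt{12}}{200}\,T\le\frac T{12}.$$
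By (12), $\bar R\ge\varepsilon T/12$. Some value of $\sigma$ has at least this regret. ∎

### B.2 Proof of Theorem 2.1

Let $n=\lfloor(K-2)/3\rfloor\ge16$. For $\omega\in\{-1,1\}$ define
$$a_c=\Big(1-\frac cn,\ \frac cn\Big),\qquad X^\sigma(\omega)=\omega\Big(-\frac\sigma n,\ 1-\frac\sigma n\Big).$$
Then $\langle X^\sigma(\omega),a_c\rangle=\omega(c-\sigma)/n$. So $G_{\sigma,c}=\frac12+\frac12\mathbf 1\{\sigma=c\}$ on $(-1/n,0]$. The norms of the $a_c$ lie in $[2^{-1/2},1]$. This is an $(n,2,2,\frac12,\frac1n)$-gadget, and it uses $3n+2\le K$ types.

Hypothesis (i) of Lemma B.1 reads $T\ge48Bn^8$, which follows from $T\ge dK^8$. Since $n\ge K/4$ and $B\ge d/3$, the lemma gives $R_T=\Omega(K\sqrt{dT})$. ∎

### B.3 Proof of Theorem 2.3

**A silent gadget.** Let $r\ge2$ be even, let $s\ge2$, and let $n\le s^r$. Identify $[n]$ with $n$ distinct words $c=(c_1,\dots,c_r)\in[s]^r$. Index $b=rs$ coordinates by $[r]\times[s]$, and set
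$$a_c=\frac1r\sum_{i=1}^re_{(i,c_i)}.$$
These vectors have equal norms.

For $\omega\in\{0,1\}^r$, put $\zeta_i=\omega_i\oplus\omega_{i+1}$, with indices taken cyclically. Let $\tau$ be the even member of $\{r/2,\,r/2+1\}$. Define
$$X^\sigma_{(i,x)}(\omega)=\begin{cases}\zeta_i-\tau/r&\text{if }\sigma\ne0\text{ and }x=\sigma_i,\\ \omega_i-\tau/r&\text{otherwise.}\end{cases}$$
Then $\langle X^\sigma(\omega),a_c\rangle=(|\psi|-\tau)/r$. Here $|\psi|$ is the Hamming weight of the word with $\psi_i=\zeta_i$ if $\sigma\ne0$ and $c_i=\sigma_i$, and $\psi_i=\omega_i$ otherwise.

If $\sigma\ne c$, some coordinate of $\psi$ is $\omega_i$. Moving backward from $i$ around the cycle recovers all of $\omega$ from $\psi$. Hence $\psi$ is uniform on $\{0,1\}^r$, and $G_{\sigma,c}=G_{0,c}$.

If $\sigma=c$, then $\psi=\zeta$ is uniform on the words of even weight. For $x\in[r]$,
$$\Pr(|\zeta|\ge x)-\Pr(|\omega|\ge x)=2^{-r}\sum_{i\ge x}(-1)^i\binom ri=(-1)^x2^{-r}\binom{r-1}{x-1}.$$
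For other integers $x$ the difference is zero. Its absolute value is largest at $x=\tau$, where the difference equals
$$\gamma=2^{-r}\binom{r-1}{r/2}\ge\frac1{2r}.$$
All inner products are multiples of $1/r$. We have thus built a silent $(n,rs,2^r,\gamma,1/r)$-gadget.

Hypothesis (ii) of Lemma B.1 holds if $T\ge12dn^4r^4$, and the instance has at most $2^{r+1}n$ types. Consequently,
$$R_T=\Omega\big(n\sqrt{dT/(rs)}\big)\tag{13}$$
whenever $rs\le d$ and
$$16\le n\le\min\Big\{s^r,\ \frac K{2^{r+1}},\ \frac{(T/d)^{1/4}}{2r}\Big\}.$$

**Choice of parameters.** In both parts, let $r$ be the least even integer with $s^r\ge\kappa$. The inequalities below, and $n\ge16$, hold once $\kappa$ is large.

For (a), we have $\kappa=(T/d)^{1/4}$. Take $s=2$ and $n=\lfloor\kappa/(2r)\rfloor$. Since $2^r<4\kappa$, we get $2^{r+1}n\le\kappa^2\le K$ and $rs\le4\log_2\kappa\le\log_2T\le d$. Now (13) gives $R_T=\Omega(\kappa\sqrt{dT}/r^{3/2})$, and $r=O(\log T)$.

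For (b), take $s=\lfloor\log_2\kappa\rfloor$ and $n=\lfloor\kappa/2^{r+1}\rfloor$. Then $r=O(\log\kappa/\log\log\kappa)$ and $rs\le(\log_2\kappa)^2\le d$. The upper bounds on $n$ hold because $2^{r+1}\ge2r$. Since $2^r\sqrt{rs}=\kappa^{O(1/\log\log\kappa)}$, the claim follows from (13). ∎
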